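\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\bd}{\partial}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}

\title{Unlinking short geodesics in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $S$ is any Heegaard surface of genus $g\ge 2$ in a finite-volume hyperbolic 3-manifold, then the primitive closed geodesics of length less than $1/(15(g+3)^2)$ can be isotoped simultaneously into disjoint parallel copies of $S$. The order $1/g^2$ is optimal, already for one geodesic and a strongly irreducible surface.
\end{abstract}

\maketitle

\section{Introduction}

Fix a surface $S$ in a 3-manifold. A knot is \emph{unknotted} with respect to $S$ when it is isotopic to a curve on $S$. A link is \emph{unlinked} when its components lie on pairwise disjoint surfaces, each isotopic to $S$. Otal \cite{Otal} proved that the sufficiently short geodesics of a hyperbolic surface bundle are unlinked with respect to the fiber, and Souto \cite{Souto} proved the analogue for the boundary of a compression body.

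For Heegaard surfaces there are two earlier results. The first appears in Souto's unpublished paper, with a sketch of proof and no explicit constant.

\begin{thm}[Souto \cite{Souto}]
The simple closed geodesics of a closed hyperbolic 3-manifold which are shorter than a constant depending only on $g$ are unlinked with respect to each strongly irreducible Heegaard surface of genus $g$.
\end{thm}

The second is effective, but concerns a single geodesic. Breslin proved it for strongly irreducible surfaces, and Futer and Purcell removed that hypothesis.

\begin{thm}[Breslin \cite{Breslin}, Futer--Purcell \cite{FP}]\label{single}
Let $S$ be a Heegaard surface of genus $g$ in a finite-volume hyperbolic 3-manifold. A closed geodesic with an embedded tube of radius $r$, where $\cosh r>2g-1$, is unknotted with respect to $S$.
\end{thm}

Theorem \ref{single} applies to geodesics shorter than an explicit constant asymptotic to $\sqrt3/(16\pi g^2)$. We show that a bound of this order unlinks all the short geodesics at once, however many there are, with respect to every Heegaard surface.

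\begin{thm}\label{main}
Let $S$ be a Heegaard surface of genus $g\ge2$ in a finite-volume hyperbolic 3-manifold. The primitive closed geodesics of length less than
\[ \epsilon(g)=\frac{1}{15(g+3)^2} \]
form a link which is unlinked with respect to $S$.
\end{thm}

We also show that the order $1/g^2$ cannot be improved, even under the hypotheses of Breslin's theorem.

\begin{thm}\label{sharp}
There is a constant $C$ such that for every sufficiently large $g$, some closed hyperbolic 3-manifold contains a strongly irreducible Heegaard surface $S$ of genus $g$ and a simple closed geodesic of length at most $C/g^2$ which is not isotopic into $S$.
\end{thm}

We do not determine the best coefficient of $1/g^2$. Our $\epsilon(g)$ exceeds Breslin's single-geodesic constant when $g\ge10$, and is smaller when $g\le 9$. The surfaces in Theorem \ref{sharp} do not have minimal genus, and we do not know whether a better order holds for those that do.

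Theorem \ref{main} comes from the following statement about tubes.

\begin{thm}\label{tubes}
Let $S$ be a Heegaard surface of genus $g\ge2$ in a closed hyperbolic 3-manifold $M$. Let $\Gamma$ be a geodesic link whose components have disjoint embedded tubes of radius $r$, where $\sinh r\ge\sqrt2\,(g+3)$. Then $\Gamma$ is unlinked with respect to $S$.
\end{thm}

The proof of Theorem \ref{single} uses sweepouts of bounded area, obtained from minimal surface theory. We use thin position instead, and apply geometry to one surface at a time. In Section \ref{saddle} we cut the exterior of $\Gamma$ into cells and bound the number of meridians of a normal surface. The surface may be compressible, so we do not pleat it. We use a fixed point argument to move it to a saddle position. The area comparison that follows is modeled on those of Agol \cite{Agol} and Lackenby \cite{Lac1}, and holding a surface in place with geodesics is an idea from shrinkwrapping \cite{CG}. Section \ref{disks} turns this bound into bridge disks, by examining arcs in an annulus running out from $\Gamma$, as in the argument that Breslin takes from Schultens. In Section \ref{isotopy} we use Gabai's thin position \cite{Gabai} twice: for $\Gamma$, as in Rieck's work on Dehn filling \cite{Rieck}, and for the edges of the cell structure, following Thompson \cite{Thompson} and Stocking \cite{Stocking}. Section \ref{examples} constructs the examples, using the twisting construction of Casson and Gordon (see the appendix of \cite{MoS}).

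\medskip
\noindent\textit{Definitions.} All 3-manifolds are orientable. A \emph{Heegaard surface} divides a compact 3-manifold into two compression bodies. For a cusped manifold we use the compact manifold obtained by truncating the cusps. The surface is \emph{strongly irreducible} if any two essential disks on opposite sides of it have intersecting boundaries. For closed $M$, a \emph{sweepout} is a function $h\colon M\to[-1,1]$ such that $h^{-1}(\pm1)$ are spines of the two handlebodies and the \emph{levels} $S_t=h^{-1}(t)$, for $|t|<1$, are parallel copies of $S$. For a compact surface, $\chi_-$ is the sum of $\max(0,-\chi)$ over its components. Cutting along an arc does not increase $\chi_-$. Neither does cutting along a circle and capping off.

\section{Finding a saddle surface}\label{saddle}

In Sections \ref{saddle} and \ref{disks}, and until Theorem \ref{tubes} is proved, $M$, $g$, $\Gamma$ and $r$ are as in that theorem. A \emph{line} is a component of the preimage of $\Gamma$ in $\HH^3$. Distinct lines are at least $2r$ apart. Define $\rho$ by $\sinh\rho=g+11/4$. Since
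\[ \frac{\sinh^2 r}{\sqrt{1+2\sinh^2 r}}>g+\frac{11}{4}, \]
we have $\tanh\rho<\tanh^2 r$.

\medskip
\noindent\textit{The cell structure.} Choose finitely many points cutting $\Gamma$ into segments shorter than a small number $\eta$, and take the Delaunay decomposition of $\HH^3$ determined by their lifts. Its 3-cells are compact convex polyhedra, each inscribed in a ball with no vertex in its interior. It is invariant under $\pi_1(M)$. Every line is a union of 1-cells, and meets a given cell in at most a vertex or a 1-cell. We take $\eta$ small enough for Lemma \ref{far} below.

Let $V$ be a thin tubular neighborhood of $\Gamma$, and let $X$ be the closure of $M\setminus V$. Each 2-cell meets $X$ in a polygon, called a \emph{face}. Its sides alternate between \emph{edges}, which are properly embedded in $X$, and \emph{rims}, which lie in $\bd X$. The rims cut $\bd X$ into disks.

Let $P$ be an orientable surface, properly embedded in $X$ and in general position. An arc of intersection of $P$ with a face is \emph{abnormal} if it is one of the following:
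\begin{itemize}
\item an \emph{edge arc}, with both ends on one side, which is an edge;
\item a \emph{rim arc}, with both ends on one side, which is a rim;
\item a \emph{corner arc}, with its ends on adjacent sides.
\end{itemize}
Let $c(P)$ be the value of $\chi_-$ after capping off the circles of $\bd P$ that miss the rims. This section proves the following bound.

\begin{lemma}\label{bound}
Suppose that $P$ has no abnormal arcs, except perhaps corner arcs which all end at one point $x_0$ of an edge. If $\bd P$ contains $m$ meridians of $\Gamma$, then
\[ (g+3/4)\,m\le c(P)+1 . \]
\end{lemma}

We first record how the tube radius constrains the cells.

\begin{lemma}\label{far}
If $\eta$ is small enough, then for each 3-cell $\sigma$ meeting a line $L$ there is a convex set $W(\sigma,L)$ at distance at least $\rho$ from $L$ with the following property. It contains every vertex of $\sigma$ off $L$, and the midpoint of every segment joining such a vertex to a vertex of $\sigma$ on $L$.
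\end{lemma}

\begin{proof}
The ball circumscribed about $\sigma$ meets $L$ in a segment of length at most $\eta$. Let $B$ be the concentric ball tangent to $L$, say at $v$. The vertices of $\sigma$ on $L$ are within $\eta$ of $v$. Each other vertex is within $\eta$ of a point $u\in B$ with $d=d(u,v)\ge2r-\eta$.

Let $\psi$ be the angle between $[v,u]$ and the inward normal to $B$ at $v$. Since $B$ lies in a horoball tangent to it at $v$, we have $\cos\psi\ge\tanh(d/2)$. So a point of $[v,u]$ at distance $s\ge d/2$ from $v$ satisfies $\tanh s\cos\psi\ge\tanh^2(r-\eta/2)$. This inequality defines a half-space whose distance $\rho'$ from $L$ satisfies $\tanh\rho'=\tanh^2(r-\eta/2)$. Let $W(\sigma,L)$ be its $\eta$-neighborhood. It contains the required points by convexity of the distance function, and $\rho'-\eta\ge\rho$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
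The arcs of $P$ in the faces, together with the circles of $\bd P$ that meet the rims, form a graph. Take a regular neighborhood of this graph in $P$, and cap off those of its boundary circles that are not in $\bd P$. Discard the closed components and call the result $Q$. Then $\chi_-(Q)\le c(P)$, and $\bd Q$ still contains $m$ meridians.

Collapse each boundary circle of $Q$ to a point, called a \emph{puncture}, and subdivide each arc joining two punctures by a new vertex. Call the vertices other than punctures \emph{nodes}. The caps become polygons in which no two punctures are adjacent, and each polygon is associated with a 3-cell. Every node is joined to a puncture by a path of arcs.

We lift this pattern to $\HH^3$. All choices below are equivariant. Convex combinations are taken in the Klein model, for one representative of each orbit. If an arc ends on a rim belonging to the line $L$, choose a vertex of its 2-cell on $L$ and call it the \emph{anchor} of that end. Place each subdividing node at the midpoint of its two anchors, and place $x_0$ at the midpoint of its 1-cell.

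Once all the nodes have positions, a \emph{cluster} is a maximal set of nodes which have the same position and are connected by arcs among themselves. Its \emph{neighbors} are the nodes and anchors at the far ends of the arcs leaving it. The subdividing nodes and $x_0$ will be clusters by themselves.

\begin{claim}\label{c1}
The remaining nodes can be placed on their closed 1-cells so that each cluster other than $x_0$ lies in the convex hull of its neighbors.
\end{claim}

\noindent\textit{Proof.} Fix a small $\tau>0$, and confine each remaining node to the points of its 1-cell at distance at least $\tau$ from the endpoints. Such a node $x$, on the 1-cell $e$, is joined to one node or anchor $y_i$ in each 2-cell around $e$. No abnormal arc ends at $x$, so $y_i$ is off the geodesic containing $e$.

Project along $e$. The 2-cells go into rays with directions $\nu_i$, and consecutive rays make angles less than $\pi$. Thus $\sum a_i\nu_i=0$ for some fixed $a_i>0$. If $y_i$ projects to $t_i\nu_i$, the convex combination $z$ of the $y_i$ with weights proportional to $a_i/t_i$ lies on the geodesic containing $e$. Send $x$ to the allowed position nearest to $z$. This is a continuous self-map of a cube, so it has a fixed point. Take a limit of such fixed points along a sequence $\tau\to0$.

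Suppose that a cluster $C\ne x_0$ of the limit, at position $p$, is not in the hull of its neighbors. It is not a subdividing node. Choose an affine function $\phi$ which is less than $\phi(p)$ at all the neighbors. We may take $\phi$ nonconstant on every 1-cell, and such that adjacent nodes of $C$ have different values at every stage of the sequence.

For small $\tau$, let $x$ be a node of $C$ with the largest value of $\phi$. Then $\phi(z)<\phi(x)$. So $x$ is at distance $\tau$ from an endpoint $u$ of its 1-cell $e$, and $e$ \emph{rises} from $u$, meaning that $\phi$ increases along $e$ away from $u$. Passing to a subsequence, we see that $p=u$ and that $C$ has a node on a 1-cell rising from $u$.

Now let $x\in C$ lie on any rising 1-cell $e$. Let $F$ be a 2-cell containing $e$ whose other side $e'$ at $u$ also rises. Then $\phi\ge\phi(u)$ on $F$, so the arc from $x$ in $F$ leads to another node of $C$. This node lies on $e'$, since there are no edge arcs. The link of $u$ is a decomposition of the sphere into convex polygons, so any two rising 1-cells are connected by a chain of such 2-cells. Hence every 1-cell rising from $u$ contains a node. But one of the two 1-cells at $u$ on the line through $u$ rises, and it contains no node. This is a contradiction. \hfill$\Box$ (Claim \ref{c1})

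\medskip
Arcs ending at the same puncture may have different anchors. We correct this by moving the anchors to infinity. Orient $\Gamma$, let $\xi(L)$ be the forward endpoint of the line $L$, and define $\delta$ by $\tanh\delta=2/\cosh\rho$.

\begin{claim}\label{c2}
Replace each anchor on $L$ by $\xi(L)$. The clusters other than $x_0$ can be moved a distance at most $\delta$ so that each becomes a convex combination of its neighbors with all weights positive.
\end{claim}

\noindent\textit{Proof.} Suppose that a node is joined to an anchor on $L$ by an arc in the 3-cell $\sigma$. The node is either on a 1-cell disjoint from $L$ or at one of the midpoints of Lemma \ref{far}, so it lies in $W(\sigma,L)$. The angle that $L$ subtends at the node is therefore at most
\[ 2\arcsin(1/\cosh\rho)<\arcsin(\tanh\delta). \]

Move the clusters arbitrarily by at most $\delta$, and replace the anchors. Let $p$ be the old position of a cluster other than $x_0$. We show that the hull of its new neighbors meets the open $\delta$-ball about $p$. If not, they lie in the closure of a half-space $H$ at distance $\delta$ from $p$. Let $\nu$ be the direction from $p$ to $H$.

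An old neighbor which is a node differs from $p$ and lies in the $\delta$-neighborhood of $H$. This is a strictly convex set with $p$ on its boundary, so the direction to that neighbor makes an acute angle with $\nu$. The direction to an ideal point of $H$ makes an angle at most $\arccos(\tanh\delta)$ with $\nu$. So the directions to the old anchors also make acute angles with $\nu$. This contradicts Claim \ref{c1}.

Thus the positive weights whose combination lies in the open ball form a nonempty convex set, and any such choice of weights remains valid for nearby positions. A partition of unity chooses the weights continuously. This gives a self-map of a product of closed $\delta$-balls, and a fixed point is the required position. \hfill$\Box$ (Claim \ref{c2})

\medskip
Cut each polygon into triangles and bigons by diagonals, starting with those that join the two nodes adjacent to a puncture. Each corner at a puncture then belongs to a cell, called an \emph{ear}, whose other vertices are the adjacent nodes. Map each cell to the geodesic triangle or segment spanned by the new positions of its vertices, sending punctures to the points $\xi(L)$.

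\begin{claim}\label{c3}
The total area of the triangles, modulo $\pi_1(M)$, is at most $2\pi(c(P)+1)$.
\end{claim}

\noindent\textit{Proof.} Call a side \emph{degenerate} if its ends have the same position. Consider the complex formed by the nodes, the degenerate sides, and the cells all of whose sides are degenerate. Let $K$ range over its components, and let $N(K)$ be a regular neighborhood of $K$. Let $T$ be the number of triangles with no degenerate side, and let $\Theta(K)$ be the sum of their angles at $K$.

Removing the sets $N(K)$ from $Q$ leaves a hexagon for each of these $T$ triangles and a rectangle for each other remaining cell. Hence $\chi(Q)=\sum\chi(N(K))-T/2$, and the area is
\[ \pi T-\sum\Theta(K)=-2\pi\chi(Q)+\sum\bigl(2\pi\chi(N(K))-\Theta(K)\bigr). \]
Each term of the last sum is at most $2\pi$. It suffices to show that $\Theta(K)\ge2\pi$ when $N(K)$ is a disk not containing $x_0$.

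The directions of the sides leaving $K$ form a closed spherical polygon of length $\Theta(K)$. If this is less than $2\pi$, they all lie in an open hemisphere. Now $K$ is a union of clusters, each a combination of its neighbors with positive weights. So no arc can leave $K$. This is impossible, since every node is joined to a puncture by a path of arcs. \hfill$\Box$ (Claim \ref{c3})

\medskip
Finally, consider a meridian in $\bd Q$, lifted so that it encircles a line $L$. The sides of its ears opposite to the puncture form a closed polygon. Each side lies in the $\delta$-neighborhood of some $W(\sigma,L)$, and so at distance at least $\rho-\delta$ from $L$.

This polygon winds once around $L$. Indeed, with the positions of Claim \ref{c1} it is homotopic to the meridian in $\HH^3\setminus L$, because each cell minus $L$ is convex. The motion of Claim \ref{c2} takes place in the $\delta$-neighborhoods of the sets $W(\sigma,L)$, which miss $L$.

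Use upper half-space coordinates $(w,t)$ with $L$ the $t$-axis and $\xi(L)=\infty$. Along the polygon we have $t\le|w|/\sinh(\rho-\delta)$. So these ears have total area
\[ \int\frac{|dw|}{t}\ \ge\ 2\pi\sinh(\rho-\delta)=2\pi\cosh\delta\,(\sinh\rho-2)\ \ge\ 2\pi(g+3/4). \]
Summing over the $m$ meridians and applying Claim \ref{c3} proves the lemma.
\end{proof}

Lemma \ref{bound} is a topological statement about $P$ and the cell structure. It remains true after $\Gamma$, $V$ and the cell structure are moved by an ambient isotopy.

\section{Finding bridge disks}\label{disks}

Fix a sweepout $h$. In this section $S_t$ is a level that meets $V$ in $n\ge2$ meridian disks, and possibly also in an annulus containing a component of $\Gamma$. That component is essential in $S_t$, since it is isotopic to a geodesic. Hence $c(S_t\cap X)=2g-2+n$.

The $n$ meridians cut the tori containing them into annuli, each lying above or below $S_t$. An \emph{upper bridge disk} for $S_t$ is a disk embedded in $X$ whose boundary is the union of a properly embedded arc of $S_t\cap X$ and a spanning arc of an annulus above $S_t$. It meets $\bd X$ only in the spanning arc, but its interior may meet $S_t$ arbitrarily. \emph{Lower} bridge disks are defined in the same way.

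A \emph{fin} for $S_t$ is a finite union $\Delta$ of disjoint disks in $X$, transverse to $S_t$. Each disk meets $\bd X$ in one arc of its boundary, and the rest of its boundary lies in $S_t$. We take regular neighborhoods of $V\cup\Delta$ to be compatible with $S_t$. Such a neighborhood is again a tubular neighborhood of $\Gamma$. The fin is \emph{upper} if this neighborhood contains an upper bridge disk, and \emph{lower} if it contains a lower one. We will prove the following.

\begin{lemma}\label{fins}
\textup{(1)} The level $S_t$ has a bridge disk.

\textup{(2)} If $S_t$ has an upper fin and a lower fin which are disjoint, then it has an upper and a lower bridge disk which are disjoint.

\textup{(3)} Suppose that $S_t\cap X$ has no edge arcs, and that its corner arcs, if any, all end at one point of an edge. Then the disks cut off by its rim arcs form an upper or a lower fin.
\end{lemma}

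Let $V'$ be a tubular neighborhood of $\Gamma$ containing $V$ in its interior, with boundary transverse to $S_t$. Call $V'$ \emph{deficient} if $S_t\cap\bd V'$ contains fewer than $n$ meridians.

\begin{lemma}\label{annulus}
A deficient $V'$ contains a bridge disk. If it contains both an upper and a lower bridge disk, then $S_t$ has an upper and a lower bridge disk which are disjoint.
\end{lemma}

\begin{proof}
Choose a component $\gamma$ of $\Gamma$ for which $S_t$ has fewer than $|S_t\cap\gamma|$ meridians on the corresponding torus of $\bd V'$. On this torus there is an essential non-meridional curve $\lambda$ meeting $S_t$ in fewer than $|S_t\cap\gamma|$ points. If $S_t$ meets the torus in essential curves that are not meridians, take $\lambda$ parallel to them. Otherwise take a longitude which crosses each meridian once and avoids the trivial curves.

The corresponding component of $V'\cap X$ is homeomorphic to $T^2\times I$. Consider annuli $A$ in it which join $\lambda$ to a curve of $\bd V$ meeting $S_t$ minimally. If $A$ is transverse to $S_t$, then $A\cap S_t$ has more endpoints on $\bd V$ than on $\lambda$. So some arc has both ends on $\bd V$, and an outermost such arc cuts off a bridge disk. This proves the first assertion.

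Suppose that there is no disjoint pair of upper and lower bridge disks. Then the bridge disks cut off from a given $A$ all have the same type, and disjoint parallel copies of two annuli cannot give different types. Any two of our annuli are isotopic through such annuli. In a generic isotopy there are finitely many tangencies with $S_t$, and the intersection patterns just before and after a tangency are realized by disjoint parallel copies of the annulus. So all the annuli give the same type.

However, for any bridge disk $D\subset V'$ we can choose $A$ disjoint from $D$. This is because removing a neighborhood of $D$ from $T^2\times I$ leaves a product, and the spanning arc in $\bd D$ can be avoided by a curve of the required slope meeting $S_t$ minimally. So all the bridge disks in $V'$ have the same type.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fins}]
We use two operations on the cell structure.

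The first enlarges $V$ to a regular neighborhood of its union with the disks cut off by all rim arcs. This is an ambient isotopy of the cell structure. It deletes the rim arcs and leaves the other arcs unchanged. Let $P$ be the part of $S_t$ outside $V$. The operation cuts $P$ along some arcs and circles. The new boundary curves coming from circles miss the new rims, so they are capped off in computing $c(P)$. Thus $c(P)$ does not increase.

The second applies when there are no rim arcs but there is an edge arc or a corner arc. An outermost such arc cuts off a disk. Isotope the edge across this disk, sliding its endpoint along the rim in the case of a corner arc. This reduces the number of points of $P$ on the edges. It fixes $V$ as a set, and circles of $\bd P$ that missed the rims still miss them. Again $c(P)$ does not increase.

Whenever these operations lead to a surface satisfying the hypothesis of Lemma \ref{bound}, its number $m$ of meridians satisfies
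\[ (g+3/4)\,m\le 2g-1+n<(g+3/4)\,n, \]
where the last inequality uses $n\ge2$. So the enlarged neighborhood is deficient.

In case (3), one application of the first operation suffices, and Lemma \ref{annulus} gives the conclusion. In general, alternate the two operations until there are no abnormal arcs. This gives a deficient $V'$, and Lemma \ref{annulus} proves (1).

For (2), each disk of the two fins can be shrunk to a small half-disk near $\bd X$ by an isotopy of $X$. So we may position the cell structure so that all these disks are cut off from faces by rim arcs. The first operation then absorbs them. The final $V'$ contains bridge disks of both types, and Lemma \ref{annulus} applies.
\end{proof}

\section{Finding an isotopy}\label{isotopy}

\begin{lemma}\label{sweep}
Suppose that $V\cap h^{-1}[a,b]$ is the product of $n\ge2$ meridian disks with $[a,b]$. Suppose that $S_a$ has a lower bridge disk and $S_b$ has an upper bridge disk disjoint from it. Then some $S_t$ with $t\in[a,b]$ has an upper and a lower bridge disk which are disjoint.
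\end{lemma}

\begin{proof}
Assume not. By Lemma \ref{fins}(2):

\smallskip
\noindent(A) \emph{No level with height in $[a,b]$ has disjoint upper and lower fins.}
\smallskip

Call a fin \emph{free} if it misses the closed faces. A free fin for one level gives free fins of the same type for all nearby levels. A \emph{configuration} consists of a position of the cell structure, up to which we may isotope it in $X$, together with heights $s_0<s_1$ in $[a,b]$, a free lower fin $\Delta_0$ for $S_{s_0}$, and a free upper fin $\Delta_1$ for $S_{s_1}$. Configurations exist, since the cell structure can be isotoped off the two given disks.

We require the edges to be in general position. The heights of their critical points and endpoints cut $[s_0,s_1]$ into intervals, on each of which the number $w(t)$ of points of $S_t$ on the edges is constant. Choose a configuration which minimizes the maximum of $w$, and then the number of intervals on which the maximum is attained. Let $J$ be the interior of one such interval.

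\medskip
\noindent\textit{Edge disks.} An \emph{upper edge disk} for $S_t$ is a disk in $X$ which meets the edges in a single arc $\varepsilon$ of its boundary. We require $\varepsilon$ to be the closure of a component of an edge minus $S_t$, and to lie above $S_t$. The rest of the boundary is an arc in $S_t$, together with an arc in $\bd X$ if $\varepsilon$ ends on $\bd X$. The interior may meet $S_t$. \emph{Lower} edge disks are defined in the same way.

An isotopy of $X$ supported near the disk replaces $\varepsilon$ by the level arc. This removes the intersections of $\varepsilon$ with the levels, and creates new ones only at heights near $t$. If $t\in J$, then $\varepsilon$ meets every level of $J$ on its side of $t$. Minimality now has two consequences.

\smallskip
\noindent(B) \emph{If $t\in J$, then $S_t$ does not have a free upper fin and a lower edge disk which misses both this fin and $\Delta_0$. The same holds with upper and lower exchanged and $\Delta_1$ in place of $\Delta_0$.}
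\smallskip

Otherwise, push $\varepsilon$ across the disk to a height slightly above $t$. Both fins remain free. On $[s_0,t]$ the function $w$ does not increase, and it decreases on $J\cap[s_0,t]$. This gives a smaller configuration with heights $s_0$ and $t$.

\smallskip
\noindent(C) \emph{Suppose that $t\in J$ and that $S_t$ has an upper and a lower edge disk, which miss $\Delta_0\cup\Delta_1$ and meet each other only on the edges. Then their arcs $\varepsilon_+$ and $\varepsilon_-$ together form an entire edge.}
\smallskip

Otherwise, perform both isotopies. If $\varepsilon_+$ and $\varepsilon_-$ are disjoint, put the first slightly below $t$ and the second slightly above $t$. If they share an endpoint, make the union of the two new arcs monotone. In either case $w$ decreases throughout $J$ and increases nowhere.

\medskip
\noindent\textit{Visible disks.} Put the faces in general position, and call a height \emph{generic} if its level is transverse to the faces and rims. At a generic height, an \emph{object} is \emph{visible} if it is an edge disk cut off from a face, or if it is the fin formed by the disks cut off by the rim arcs and this fin is upper or lower. The visible types are constant between consecutive nongeneric heights.

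Rotate the faces about the edges near the critical points and endpoints of the edges. We can arrange in this way that an upper edge disk is visible just below each maximum of an edge, and just below each endpoint from which an edge descends. We arrange the corresponding property for minima and ascending endpoints. This does not change $w$, and the fins $\Delta_0$ and $\Delta_1$ stay free.

If a face has an edge arc or a corner arc, then an innermost arc of one of these two kinds inside it cuts off an edge disk on the same edge. So Lemma \ref{fins}(3) gives:

\smallskip
\noindent(D) \emph{Some object is visible at every generic $t\in J$. If an edge $e$ meets $S_t$ exactly once, then some visible object is not an edge disk on $e$.}
\smallskip

We show that there is no $t^*\in J$ with upper and lower objects both visible at generic heights arbitrarily close to $t^*$. Suppose there is. If both types occur on the same side of $t^*$, replace $t^*$ by a nearby generic height.

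Each face has two parallel copies, one on each side, which share its edges and are otherwise disjoint from the faces. If the face or one of its rims is tangent to $S_{t^*}$, the two copies have their tangencies above and below $t^*$. Thus, for all $t$ close enough to $t^*$, one copy meets $S_t$ in the pattern that the face shows just above $t^*$, and the other in the pattern it shows just below. These levels therefore have an upper and a lower object, each an edge disk or a fin, which meet the faces and each other only on the edges. Taking the copies close to the faces, we may assume that they miss $\Delta_0\cup\Delta_1$.

By (A), (B) and (C), both objects are edge disks, and their arcs form an entire edge $e$. Take $t$ generic. Then $e$ meets $S_t$ once, and (D) gives a visible object which is not an edge disk on $e$. If it is a fin, push it very slightly off the faces. Pair it with whichever of the two edge disks has the opposite type. This contradicts (B) or (C).

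Since $J$ is connected, only one type is visible in $J$, say lower. The top of $J$ cannot be a height at which $w$ drops, because an upper edge disk would be visible just below it. So the top of $J$ is $s_1$. A generic level just below $s_1$ then has a free upper fin and a visible lower object. This contradicts (A) or (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tubes}]
For later use, we allow a sublink $\Gamma_0$ of $\Gamma$ to lie in the spines of the sweepout. We keep $\Gamma_0$ fixed and isotope the other components into levels, in the complement of $\Gamma_0$. For the theorem, take $\Gamma_0$ empty.

Consider positions of these components, disjoint from the spines, in which each component either lies in a level or has $h$ as a Morse function. Require the critical points and the level components to have distinct heights. These heights cut $(-1,1)$ into intervals on which $n(t)=|S_t\cap\Gamma|$ is constant. Choose a position which minimizes the maximum $n$ of this function, and then the number of intervals on which it is attained. Carry the cell structure along by the same isotopy.

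If $n=0$, we are done. Otherwise $n\ge2$, since the levels separate. Let $I$ be an interval on which $n(t)=n$. A bridge disk extends radially into $V$. It then gives an isotopy which replaces an arc of $\Gamma\setminus S_t$ by an arc in $S_t$ and fixes the rest of $\Gamma$.

Suppose first that an endpoint $t$ of $I$ is the height of a level component. Then $n(\cdot)=n$ on both intervals adjacent to $t$. By Lemma \ref{fins}(1), $S_t$ has a bridge disk, say an upper one. Use it to move an arc of $\Gamma$ to a height slightly below $t$. This lowers $n(\cdot)$ on the interval above $t$ and raises it nowhere. There are now fewer intervals on which $n(\cdot)=n$, a contradiction.

So the bottom of $I$ is the height of a minimum of $\Gamma$, and the top is the height of a maximum. Levels $S_a$ and $S_b$ near the two ends of $I$ have small disjoint lower and upper bridge disks, for a sufficiently thin $V$. By Lemma \ref{sweep}, some $S_t$ with $t\in I$ has disjoint upper and lower bridge disks. Use them to move two arcs of $\Gamma$ into $S_t$.

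If the arcs are disjoint, push the upper one slightly below $t$ and the lower one slightly above $t$. If they share one endpoint, make their union monotone. If they share both endpoints, they form a component of $\Gamma$, which now lies in $S_t$. In each case $n(\cdot)$ decreases throughout $I$ and increases nowhere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Meyerhoff \cite{Meyerhoff} proved that the primitive closed geodesics of length less than $0.107$ have disjoint embedded tubes, where the tube about a geodesic of length $l$ has radius $r$ given by
\[ \sinh^2r=\frac12\left(\frac{\sqrt{1-2k}}{k}-1\right),\qquad k=\cosh\sqrt{\frac{4\pi l}{\sqrt3}}-1 . \]
If $l<\epsilon(g)\le1/375$, then $k\le3.635\,l$ and $\sqrt{1-2k}\ge1-k-k^2$. Hence
\[ \sinh^2 r\ge\frac1{2k}-1-\frac k2\ge2.06(g+3)^2-1.01\ge2(g+3)^2 . \]
If $M$ is closed, Theorem \ref{tubes} applies.

If $M$ has cusps, fill them along very long slopes. By Thurston's Dehn surgery theorem, the filled manifold is hyperbolic, and the cores form a geodesic link $\Gamma_0$ with components shorter than $\epsilon(g)$. The filled manifolds converge geometrically to $M$. So the finitely many short geodesics of $M$ are isotopic, in the complement of $\Gamma_0$, to a geodesic link whose components are still shorter than $\epsilon(g)$. The surface $S$ is a Heegaard surface of the filled manifold, and its handlebodies have spines containing $\Gamma_0$. The proof of Theorem \ref{tubes} unlinks the short geodesics in the complement of $\Gamma_0$, which is $M$.
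\end{proof}

\section{Finding knotted geodesics}\label{examples}

All the examples for Theorem \ref{sharp} are Dehn fillings of one manifold.

\begin{lemma}\label{bundle}
There are a hyperbolic manifold $N$ with two boundary tori $T_1$ and $T_2$, bases for the groups $H_1(T_i)$, and a number $\theta>0$ with the following property. For all coprime $p,q$ with $0<q<\theta p$, the manifold $N$ is a union of two twisted $I$-bundles glued along their horizontal boundaries. Each base surface has Euler characteristic $-p$, and has one boundary circle on each $T_i$, of slope $(p,q)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a sphere with four holes, invariant under the antipodal map $\iota$, which exchanges the boundary circles $c_i$ and $c_i'$ for $i=1,2$. The map $\iota$ acts on the Farey tessellation of $\HH^2$ as a reflection, and the mapping classes preserving each boundary circle act as a lattice. So we can conjugate $\iota$ by such a class to a map $\iota'$ whose mirror is ultraparallel to that of $\iota$. Then $\iota'\iota$ is pseudo-Anosov and preserves each boundary circle.

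Form $N$ from $\Sigma\times[0,1]$ by taking the quotients of the two ends by $\iota$ and $\iota'$. It has two boundary tori. It is double covered by the mapping torus $\tilde N$ of $\iota'\iota$, and so is hyperbolic.

Let $j$ be the deck involution and let $u_0\in H^1(\tilde N;\Z)$ be the class of the fibration, so that $j^*u_0=-u_0$. The monodromy acts trivially on $H_1(\Sigma)$. So there is an integral class $y$ with values $1,-1,0,0$ on $c_1,c_2,c_1',c_2'$, oriented as $\bd\Sigma$. The class $u_1=y-j^*y$ is also anti-invariant, and it takes the values $\pm1$ on all four circles. Hence $u_0$ and $u_1$ restrict to a basis of the first cohomology of each boundary torus of $\tilde N$.

For coprime $p,q$ with $|q|/p$ small, the class $pu_0+qu_1$ is represented by a nonsingular anti-invariant closed 1-form. This defines a fibration whose fiber $F$ is connected and has one boundary circle on each torus. The involution $j$ reflects the base circle, so $N$ is a union of two twisted $I$-bundles with horizontal boundary $F$. By Thurston \cite{Thurston}, $-\chi(F)=2p+cq$ for a fixed integer $c$. Since $\chi(F)$ is always even, $c$ is even. Replacing $u_1$ by $u_1-(c/2)u_0$ gives $\chi(F)=-2p$.
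\end{proof}

The next lemma is a form of a known dichotomy; see Rieck and Sedgwick \cite{RS}. Here \emph{essential} means incompressible and $\bd$-incompressible, and essential surfaces are orientable.

\begin{lemma}\label{core}
Let $S$ be a strongly irreducible Heegaard surface of genus $g\ge2$ in a compact manifold whose boundary is a union of tori, possibly empty. Let $K\subset S$ be a homotopically nontrivial knot with hyperbolic exterior $E$. Then either $S$ is isotopic to a Heegaard surface of $E$, or $E$ contains an essential surface $R$ with $\chi(R)\ge2-2g$ whose boundary consists of one or two longitudes of $K$.
\end{lemma}

\begin{proof}
If $S\cap E$ is incompressible in $E$, its components are essential and we are done. Otherwise it compresses into one side, say $H_+$. Compress $S$ maximally into $H_+$ along disks missing $K$, and discard spheres. We obtain a surface $S'\supset K$ which cobounds a compression body $C$ with $S$. Since $S$ is strongly irreducible, a theorem of Casson and Gordon \cite[Theorem 2.1]{CaG} shows that $S'$ is incompressible in $H_-\cup C$.

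The curve $K$ does not lie in a disk of $S'$, so $S'\cap E$ is incompressible to that side. It is incompressible to the other side by maximality. Let $S''$ be the component of $S'$ containing $K$. Either $S''\cap E$ has a component which can serve as $R$, or it is a boundary-parallel annulus.

In the second case, $S''$ bounds a solid torus $U$ of which $K$ is a longitude. The other components of $S'$ are incompressible in $E$, so they do not lie in $U$. Also $U\ne H_-\cup C$, since $S''$ compresses in $U$. So $U$ is one of the pieces obtained by cutting $H_+$ along disks. Removing the core of $U$ from $H_+$ therefore leaves a compression body, and this core is isotopic to $K$.
\end{proof}

We will use four further results.

\begin{enumerate}
\item Only finitely many slopes on $T_i$ are boundary slopes of essential surfaces in $N$ whose boundary lies entirely in $T_i$. Call this finite set $\mathcal B_i$. This is Hatcher's argument \cite{Hatcher}: essential surfaces are carried by finitely many branched surfaces, and the boundaries of two surfaces carried by the same one have total intersection number zero.
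\item If an essential surface $R\subset N$ has $m$ boundary circles of slope $\tau$ on $T_1$, then $m\,\ell(\tau)\le6|\chi(R)|$, where $\ell$ is length on an embedded horospherical torus \cite{Agol,Lac1}.
\item The manifold $N$ has only finitely many Heegaard surfaces of a given genus, up to isotopy \cite[Theorem 1.1]{Lac2}.
\item If a curve on the boundary of a handlebody meets every essential disk, then the subsurface projection of the set of disk boundaries to the annulus about this curve has bounded diameter \cite[Theorem 1.1]{MS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $g$ be large. For a fixed slope $(a,b)$, the equation $|gb-qa|=1$ has at most two solutions $q$. The number of $q$ in $(0,\theta g)$ coprime to $g$ tends to infinity with $g$. So we may choose such a $q$ for which the slopes $\sigma_i=(g,q)$ on $T_i$ satisfy two conditions: $\sigma_1\notin\mathcal B_1$, and no slope in $\mathcal B_2$ meets $\sigma_2$ exactly once.

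Let $\tau_k=\tau_0+k\sigma_1$ be the slopes on $T_1$ meeting $\sigma_1$ once. Let $W_k$ be obtained from $N$ by filling $T_1$ along $\tau_k$, with core $\kappa$. Let $M_k$ be obtained by also filling $T_2$ along $\sigma_2$, with core $\gamma$. For large $g$ and $k$, both manifolds are hyperbolic and the cores are simple geodesics. By Neumann and Zagier \cite{NZ}, the length of a core is asymptotic to $2\pi$ divided by the square of the normalized length of its filling slope, as the filling slopes become long. So $\gamma$ has length at most $C/g^2$, where $C$ depends only on $N$.

Apply Lemma \ref{bundle} with $p=g$. Filling $T_2$ extends the two $I$-bundles to $I$-bundles over surfaces with one boundary circle and Euler characteristic $1-g$. These are handlebodies of genus $g$. The solid torus attached along $T_1$ is cut in half by an annulus which contains $\kappa$ and has boundary slope $\sigma_1$. Each half is attached to one $I$-bundle along a longitudinal annulus. This gives a Heegaard surface $S(k)\supset\kappa$ of genus $g$ in $M_k$. Its gluing map differs from that of $S(0)$ by the $k$-th power of a Dehn twist about $\kappa$.

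From now on $g$ is fixed. The horizontal boundaries of the $I$-bundles are incompressible, so $\kappa$ meets every essential disk on either side of $S(k)$. By (4), the boundaries of any two essential disks on opposite sides have distance at least $k-O(1)$ in the annulus about $\kappa$. Therefore
\begin{equation}\label{twist}
\text{any two essential disks on opposite sides of $S(k)$ meet at least $k-O(1)$ times.}
\end{equation}
In particular, $S(k)$ is strongly irreducible for large $k$. Suppose, for a contradiction, that $\gamma$ is isotopic into $S(k)$ for arbitrarily large $k$.

Apply Lemma \ref{core} to $\gamma$, whose exterior is $W_k$. If it gives an essential surface $R$, isotope $R$ to meet $\kappa$ minimally, in $m$ points. Then $R\cap N$ is essential, and (2) gives $m\,\ell(\tau_k)\le6(2g-2+m)$. So $m=0$ for large $k$. But then a longitude of $\gamma$ belongs to $\mathcal B_2$, contrary to the choice of $q$. Hence $S(k)$ is isotopic to a Heegaard surface of $W_k$, which is again strongly irreducible.

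The length of $\kappa$ in $W_k$ tends to zero. By Theorem \ref{main}, $\kappa$ is isotopic in $W_k$ into this Heegaard surface when $k$ is large. Apply Lemma \ref{core} to $\kappa$, whose exterior in $W_k$ is $N$. For large $k$, no slope in the finite set $\mathcal B_1$ meets $\tau_k$ exactly once, because $\sigma_1\notin\mathcal B_1$. So the lemma cannot give an essential surface, and $S(k)$ is isotopic in $M_k$ to a Heegaard surface of $N$.

By (3), there are finitely many such surfaces. Choose a pair of essential disks on opposite sides of each. These disks remain essential in the handlebodies of $M_k$, and their intersection numbers are bounded independently of $k$. This contradicts \eqref{twist}. So for all large $k$, the geodesic $\gamma$ is not isotopic into $S(k)$.
\end{proof}

\noindent\textbf{Remark.} By Meyerhoff's formula, the geodesics in Theorem \ref{sharp} have embedded tubes of radius at least $\log g-O(1)$. So the radii in Theorems \ref{single} and \ref{tubes} are optimal up to an additive constant.

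\end{document}
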